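# A short proof that tropical Hurwitz cycles are connected in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hampe proved that the marked and unmarked tropical double Hurwitz cycles of Bertram, Cavalieri and Markwig are connected in codimension one. We give a short elementary proof. Its core is a single induction at the lowest marked vertex of a cover. The proof includes coinciding branch points and edges of slope zero.

## 1. Introduction

Fix $n\ge 3$ and $x\in\mathbb Z^n\setminus\{0\}$ with $\sum x_i=0$. Let $0\le k\le n-2$, put $N=n-2-k$, and let $p\in\mathbb R^N$. The marked and unmarked tropical Hurwitz cycles [BCM, H] are

$$\tilde H=\tilde{\mathbb H}_k^{\rm trop}(x,p)=\prod_{i=1}^N\bigl(\Psi_i\,\mathrm{ev}_i^*(p_i)\bigr)\cdot \mathcal M^{\rm trop}_{0,N}(\mathbb R,x),\qquad H=\mathbb H_k^{\rm trop}(x,p)=\mathrm{ft}_*\tilde H .$$

The notation is recalled in §2. Both cycles have dimension $k$. Their $k$-cells are called *facets* and their $(k-1)$-cells *ridges*. Two facets are *linked* if they are joined by a sequence of facets in which consecutive members share a ridge. A cycle is *connected in codimension one* if any two facets are linked. This does not depend on the polyhedral structure.

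**Theorem** (Hampe [H, Theorem 3.9]). *For all $k$, $p$ and $x$, the cycles $\tilde H$ and $H$ are connected in codimension one.*

For $k=0$ the cycles are finite sets, and the statement must be read with the empty set as their ridge. There is then nothing to prove, so we assume $k\ge1$.

**Previous proofs.** Hampe's proof [H, §3.1] starts with $k=1$ and has four stages:

1. a case analysis for $n=5$;
2. an induction that sorts the legs of chain-shaped covers;
3. a second induction, in three parts, that turns any cover into a chain;
4. an induction on $k$.

It is written for distinct $p_i$. Equal $p_i$ are dealt with in a remark, and edges of slope zero are not discussed separately.

Cavalieri, Markwig and Ranganathan [CMR, Theorem 3 and Corollary 4] gave a second proof for the unmarked cycle, with all $x_i\neq0$. They exhibit a space of relative stable maps as a tropical compactification and show that $H$ is the tropicalization of an algebraic Hurwitz locus. I know of no other proof. The theorem is not formal, since tropical intersection products need not preserve connectedness in codimension one [JY, Example 6.2].

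**What is new.** The statement is Hampe's, and the contribution here is the proof.

- Stages 1–3 are replaced by one induction with a trivial base case (Proposition 2). We do not bring covers to a normal form. We only move two legs to the lowest marked vertex, and the problem then reduces to an observation about pairs and triples of the $x_i$ with negative sum.
- Equal $p_i$ need no separate argument.
- Edges of slope zero are removed by a short computation with the balancing condition (§4.2).

I keep three devices from [H]: chains with sorted legs, cutting off a branch in order to apply induction, and adding auxiliary marks to lower $k$. No result of [H] or [CMR] is used, and no algebraic geometry. The results quoted in §2 serve only to identify the cells of $\tilde H$ and to say that it is balanced with positive weights.

## 2. Covers and cells

A *cover* is a metric tree with $n$ labelled unbounded *legs* and all vertices of valence at least $3$, together with a continuous function $h$ to $\mathbb R$. The function is affine on edges and legs, it has outward slope $x_i$ on leg $i$, and its outgoing slopes at each vertex sum to zero. "Edge" always means bounded edge.

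The slope along an edge, in the direction of the set $I$ of legs behind it, is $x_I=\sum_{i\in I}x_i$. A direction is *upward* or *downward* if its slope is positive or negative, and an edge is *flat* if its slope is zero. The *height* of a vertex $v$ is $h(v)$. The *branches* at $v$ are the components of the complement of $v$. We name a branch by its set of legs.

A *marked cover* also has marks $1,\dots,N$ placed at vertices $q_1,\dots,q_N$, which need not be distinct. Marks never count towards valence. Regarding each mark as an extra leg of slope zero gives a point of the fan $\mathcal M^{\rm trop}_{0,N}(\mathbb R,x)=\mathcal M^{\rm trop}_{0,n+N}\times\mathbb R$ of [GKM].

The first factor records the distances $d_{ij}$ between the $n+N$ legs, modulo vectors of the form $(\alpha_i+\alpha_j)_{i<j}$. The second records the height of $q_1$, or of the vertex of leg $1$ if $N=0$. The cones correspond to combinatorial types. The map $\mathrm{ev}=(h(q_1),\dots,h(q_N))$ is linear. So is the map $\mathrm{ft}$ to $\mathcal M^{\rm trop}_{0,n}$ that forgets $h$ and the marks.

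By [KM, Theorem 4.1], the cycle $X=\Psi_1\cdots\Psi_N\cdot\mathcal M^{\rm trop}_{0,N}(\mathbb R,x)$ has positive weights, and its maximal cones are those of the trivalent marked covers. Multiplying by the functions $\mathrm{ev}_i^*(p_i)=\max(\mathrm{ev}_i,p_i)$ is, up to a positive factor, stable intersection with the affine space $\{\mathrm{ev}=p\}$; see [R, Lemma 1.4] and [JY, Proposition 2.15]. The general description of stable intersections [JY, Definition 2.4, Lemma 2.6 and Theorem 2.13] therefore reads as follows.

> **(S)** $\tilde H$ is a balanced complex of pure dimension $k$ with positive weights. Its support $|\tilde H|$ is the union of the sets $\sigma\cap\{\mathrm{ev}=p\}$, where $\sigma$ runs over the closed maximal cones of $X$ on which $\mathrm{ev}$ has rank $N$.

We divide $\tilde H$ into cells by combinatorial type.

**Combs.** Take $r\geq2$ branches with slopes $y_1\le\dots\le y_r$ of positive sum. Their *comb* is a path $u_1,\dots,u_{r-1}$, entered at $u_1$ by a *stem*. Branch $j$ is attached to $u_j$ for $j<r$, and branch $r$ is attached to $u_{r-1}$. Every tail $y_j,\dots,y_r$ has mean at least that of the whole list, so

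$$y_j+\dots+y_r>0\qquad(1\le j\le r).\tag{1}$$

Thus the stem and the path run upward. The comb on a single leg is that leg.

**Plain covers.** A *drawing* of a marked cover presents it as a trivalent tree with no flat edge and with the marks on distinct vertices. Edges of length zero are allowed and are understood to be contracted. They still have a slope, and hence an upward direction. We call a marked cover *plain* if it has a drawing.

In a drawing, the length of an edge is its height difference divided by its slope. So the $n-2$ heights are linear coordinates on the corresponding cone of $X$. The only constraint on them is that they weakly increase along upward edges.

A plain cover has no flat edge, and it has at most $m-2$ marks on each $m$-valent vertex. Conversely, any marked cover with these two properties can be drawn as follows.

> **(D)** At each $m$-valent vertex choose a downward direction. One exists because no edge is flat and $x\ne0$. Replace the vertex by the comb on the other $m-1$ branches, with the chosen direction as stem and with new edges of length zero. Put the marks on distinct vertices among the $m-2$ new ones, in any way.

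**Lemma 1.** *Let $C$ be a marked cover with no flat edge and with $\mathrm{ev}(C)=p$. Then $C\in|\tilde H|$ if and only if $C$ is plain. In that case the dimension of the cell containing $C$ in its relative interior is the number of unmarked vertices of $C$.*

*Proof.* On the cone of a drawing, $\mathrm{ev}$ consists of $N$ of the coordinates. So a plain $C$ lies in $|\tilde H|$ by (S).

Conversely, if $\mathrm{ev}$ has rank $N$ on a maximal cone of $X$, then the marks of that type lie on distinct trivalent vertices. Any contraction of that type has at most $m-2$ marks on each $m$-valent vertex, so (D) applies to $C$.

Finally, the heights of the vertices of $C$ are coordinates on the cone of its own type, and $\mathrm{ev}=p$ fixes exactly the marked ones. ∎

## 3. One free vertex

For $t\in\mathbb R^{n-3}$, let $\Gamma(x,t)$ be the space of plain covers with $n-3$ marks at heights $t_1,\dots,t_{n-3}$. A drawing of such a cover has exactly one unmarked vertex, which we call *free*.

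**Proposition 2.** *For all $x$ and $t$, the space $\Gamma(x,t)$ is path-connected.*

*Proof.* We use induction on $n$. For $n=3$ the space is $\mathbb R$. Let $n\ge4$, and number the legs and marks so that $x_1\le\dots\le x_n$ and $t_1\le\dots\le t_{n-3}$.

Call a drawing *grounded* if all its heights are at least $t_1$ and every edge at $q_1$ leaves $q_1$ upward. Legs at $q_1$ are unrestricted. The induction hypothesis gives the following replacement rule.

> **(R)** In a grounded drawing, let $A$ be the branch at $q_1$ that contains the free vertex. Without leaving the path component, we may replace $A$ by any other drawn branch with the same legs and marks and with all heights at least $t_1$.

To see this, cut the branch off at $q_1$ and extend the cut edge to a downward leg. This gives a point of a space $\Gamma(x',t')$ of covers with $|A|+1<n$ legs, which is path-connected by induction. Join the two branches by a path in that space. Along the path, replace every vertex height $s$ by $\max(s,t_1)$. This preserves the weak order along edges, and it fixes the marks and both ends of the path. The new path can be glued back onto $q_1$, which proves (R).

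Call a set $I$ of legs *negative* if $x_I<0$. For a negative pair $\{a,b\}$, let $\Gamma_{ab}$ be the set of covers having a grounded drawing in which the legs $a$ and $b$ are attached to $q_1$. By (R), each $\Gamma_{ab}$ lies in a single path component.

*Step 1: every cover can be joined to some $\Gamma_{ab}$.*

If the free vertex lies below $t_1$, raise it to $t_1$. Now $q_1$ is a lowest vertex of the cover, so its downward directions are legs. Redraw the cover by (D), with one of these legs, $a$, as the stem at $q_1$ and with mark $1$ on the first vertex of that comb. This drawing is grounded. The branches at $q_1$ are the leg $a$, the branch $A$ containing the free vertex, and a third branch $B$.

If $B$ is a leg $b$, then $x_a+x_b=-x_A<0$, and the cover lies in $\Gamma_{ab}$.

Otherwise $x_B>0$. Use (R) to make $A$ a comb whose first vertex is free and at height $t_1$, with the marks of $A$ in order on its other vertices. Let $c$ be the first leg of this comb. The free vertex now coincides with $q_1$, and four branches meet there:

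$$a,\qquad c,\qquad A\setminus\{c\},\qquad B .$$

The last two have positive slope, by (1) and by assumption. Hence $\{a,c\}$ is negative. Draw the same cover with $a$ and $c$ at $q_1$ and the other two branches at the free vertex. This shows that it lies in $\Gamma_{ac}$.

*Step 2: all the $\Gamma_{ab}$ lie in one path component.*

Suppose that two negative pairs $\{a,b\}$ and $\{a,c\}$ have a negative union. Consider the cover in which $q_1$ carries the legs $a,b,c$ and the comb on the other $n-3$ legs, with marks $2,\dots,n-3$ in order along the comb. It lies in both $\Gamma_{ab}$ and $\Gamma_{ac}$.

At most two such exchanges lead from any negative pair to $\{1,2\}$.

- Suppose $\{a,b\}$ is negative and does not contain $1$. Then $\{1,a\}$ is negative because $x_1\le x_b$, and $\{1,a,b\}$ is negative because $x_1<0$.
- Suppose $\{1,a\}$ is negative and $a>2$. Then $\{1,2\}$ is negative because $x_2\le x_a$. The triple $\{1,2,a\}$ is also negative. This is clear if $x_2\le0$. If $x_2>0$, its complement is a nonempty set of legs of positive slope. ∎

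## 4. Proof of the theorem

### 4.1. Facets of $\tilde H$ without flat edges are linked

Take relative interior points $C$ and $C'$ of two such facets. By Lemma 1, both are plain and have $k$ unmarked vertices. Let $s_1,\dots,s_k$ and $s'_1,\dots,s'_k$ be the heights of these vertices. After a small perturbation, these $2k$ numbers differ from each other and from all the $p_i$.

Put auxiliary marks on the unmarked vertices of $C$ and $C'$, and call the results $C_0$ and $C_k$. For $0<j<k$, choose any plain cover $C_j$ with $n-2$ marks at heights

$$p_1,\dots,p_N,\quad s'_1,\dots,s'_j,\quad s_{j+1},\dots,s_k .$$

For example, take a comb whose stem is a leg of negative slope, and place the marks on it in order of height.

After forgetting the $j$-th auxiliary mark, $C_{j-1}$ and $C_j$ lie in the same space $\Gamma(x,t)$. By Proposition 2 they are joined by a path in it. Now forget all auxiliary marks and concatenate these $k$ paths. By Lemma 1, this gives a path from $C$ to $C'$ in $|\tilde H|$.

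Every cover on this path has at least $k-1$ unmarked vertices, because it has vertices at $k-1$ distinct heights different from the $p_i$. By Lemma 1 again, the path avoids all cells of dimension at most $k-2$.

For each class of linked facets, take the union of its members. These finitely many closed sets cover $|\tilde H|$ and meet each other only in cells of dimension at most $k-2$. So the path stays in one of them, and the two facets are linked.

### 4.2. Removing flat edges

This step is needed only if some proper subsum of the $x_i$ vanishes. We show that *a facet $\sigma$ with a flat edge shares a ridge with a facet that has fewer flat edges.* Together with §4.1, this proves the theorem for $\tilde H$.

Changing the length of a flat edge $f$ changes no height. So a facet with a flat edge $f$ has the form $\rho+\mathbb R_{\ge0}v_f$. Here $\rho$ is the ridge obtained by contracting $f$, and $v_f$ is the vector with distance coordinate $1$ for pairs of legs separated by $f$ and all other coordinates $0$.

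Since the tree is connected and $x\neq0$, some flat edge $e$ of $\sigma$ has an endpoint at which not all slopes vanish. Contract $e$ to a vertex $w$, and let $\tau$ be the resulting ridge.

Suppose that no facet containing $\tau$ has fewer flat edges than $\sigma$. Then each of these facets has a flat edge $f$ that is contracted in $\tau$, so it equals $\tau+\mathbb R_{\ge0}v_f$. By balancing, a combination $\sum_f\lambda_fv_f$ with all $\lambda_f>0$ is parallel to $\tau$.

Let $y_1,\dots,y_m$ be the outgoing slopes of the branches at $w$. They sum to zero and are not all zero. Let $F$ be the set of those $f$ that contract to $w$, so that $e\in F$. Each $f\in F$ splits the $m$ branches into two groups $I_f$ and $J_f$. Both groups have at least two members and total slope zero.

Choose one leg in each branch, and look only at the distances between these $m$ legs. An edge of $\tau$, or an edge $f\notin F$, separates at most one of them from the rest. It therefore contributes a vector of the form $(\alpha_i+\alpha_j)$. So the balancing relation gives real numbers $\alpha_1,\dots,\alpha_m$ with

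$$\delta_{ij}:=\sum_{f\in F\text{ separating }i,j}\lambda_f\;=\;\alpha_i+\alpha_j\qquad(i\ne j).$$

Given $i$, choose distinct $j$ and $l$ on the other side of $e$. Every $f\in F$ contributes $0$ or $2\lambda_f$ to $\delta_{ij}+\delta_{il}-\delta_{jl}=2\alpha_i$, and $e$ contributes $2\lambda_e$. Hence every $\alpha_i$ is positive. But then

$$0=\sum_{f\in F}\lambda_f\,y_{I_f}\,y_{J_f}=\sum_{i<j}y_iy_j\,\delta_{ij}=\sum_i\alpha_iy_i\sum_{j\ne i}y_j=-\sum_i\alpha_iy_i^2<0,$$

a contradiction.

### 4.3. The unmarked cycle

If $N=0$, then $k>\dim\mathcal M^{\rm trop}_{0,n}$, so $H=0$ and there is nothing to prove.

Let $N\ge1$. Then $\mathrm{ft}$ is injective on every cell of $\tilde H$. Indeed, the marks sit at vertices, so no edge length is forgotten, and $h(q_1)=p_1$ determines $h$.

Since all weights are positive, $|H|$ is the union of the $k$-dimensional polyhedra $\mathrm{ft}(\sigma)$, where $\sigma$ runs over the facets of $\tilde H$. Facets that share a ridge have images that share a $(k-1)$-dimensional polyhedron. Subdivide $H$ so that all these images are subcomplexes. Any subdivision of a convex polyhedron is connected in codimension one, so the theorem for $H$ follows from the theorem for $\tilde H$. ∎

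## References

Result numbers refer to the arXiv versions.

[BCM] A. Bertram, R. Cavalieri, H. Markwig, *Polynomiality, wall crossings and tropical geometry of rational double Hurwitz cycles*, J. Combin. Theory Ser. A 120 (2013). arXiv:1209.5789.

[CMR] R. Cavalieri, H. Markwig, D. Ranganathan, *Tropical compactification and the Gromov–Witten theory of $\mathbb P^1$*, Selecta Math. 23 (2017). arXiv:1410.2837.

[GKM] A. Gathmann, M. Kerber, H. Markwig, *Tropical fans and the moduli spaces of tropical curves*, Compos. Math. 145 (2009). arXiv:0708.2268.

[H] S. Hampe, *Combinatorics of tropical Hurwitz cycles*, J. Algebraic Combin. 42 (2015). arXiv:1407.3933.

[JY] A. Jensen, J. Yu, *Stable intersections of tropical varieties*, J. Algebraic Combin. 43 (2016). arXiv:1309.7064.

[KM] M. Kerber, H. Markwig, *Intersecting Psi-classes on tropical $\mathcal M_{0,n}$*, Int. Math. Res. Not. (2009). arXiv:0709.3953.

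[R] J. Rau, *Intersections on tropical moduli spaces*, Rocky Mountain J. Math. 46 (2016). arXiv:0812.3678.
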